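# Cutoff for the Box-Moving Random Walk on Young Diagrams of a Fixed Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random walk on the partitions of $n$ which moves one box of the Young diagram at each step, choosing uniformly among all possible moves. Its invariant measure is asymptotically uniform. We show that the relaxation time is of order $n^{3/2}$ and that the walk has a total variation cutoff after $3n^2/\pi^2$ steps. The proof treats one row as a reservoir. This produces a weakly asymmetric dynamics, to which the microscopic Hopf-Cole transformation applies.

*Keywords:* Young diagram, canonical ensemble, Hopf-Cole transformation, spectral gap, cutoff. *MSC:* 60J10, 60K35, 05A17.

## 1 Introduction

Funaki and Sasada [FS] introduced a dynamics of Young diagrams in which boxes are created and annihilated at slightly different rates. Its fluctuations were obtained by Funaki, Sasada, Sauer and Xie [FSSX], who read the diagram as a weakly asymmetric particle system and linearized it by the microscopic Hopf-Cole transformation of Gärtner [G]. That dynamics is grandcanonical. Here we take up a question about its canonical counterpart: if the size $n$ is fixed and one box is moved at a time, how many moves are needed to reach a uniformly random partition?

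The grandcanonical dynamics in a rectangle is the asymmetric exclusion process on a segment, and its mixing is well understood, see [GRS], [LP], [LL1], [LL2]. These works rely on exponential weights and on couplings which preserve inclusion. At a fixed size no diagram contains another, and the walk has no built-in asymmetry. Bhakta, Cousins, Fahrbach and Randall [BCFR] sample a fixed size by running a grandcanonical chain and rejecting the other sizes. Fulman [Fu] obtained sharp rates for chains which move one box, but for the Plancherel measure and its relatives, where commutation relations diagonalize the chain. For the uniform statistics we know of no earlier polynomial bound for the box-moving walk. We determine the order of its spectral gap and the exact asymptotics of its mixing time.

The first step brings the walk within reach of the transformation used in [FSSX]. If one row is hidden, a move involving that row looks like a creation or an annihilation in the rest of the diagram. We thus obtain a nonconservative dynamics, which we endow with an asymmetry depending on the size. The Hopf-Cole weights then enter twice, as a Lyapunov function and in a Bochner-type identity in the spirit of [BCDP]. Their use for spectral gaps at a constant asymmetry is due to [LP] and [LL1].

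The second step identifies the slowest mechanism, which is the dissolution of one long row into a bulk close to Vershik's curve [V]. For this we use entropy production, as in [GPV].

Section 2 states the results. Theorem 2.1 is proved in Section 3, apart from the upper bound on the gap, which is deduced from Theorem 2.2 in Section 4. Section 5 compares the invariant measure with the uniform one.

Throughout, $c,C>0$ are absolute constants which may change from line to line, and $n$ is large. We write $p(n)$ for the number of partitions of $n$ and use the Hardy-Ramanujan formula in the form $\log p(n)\sim\pi\sqrt{2n/3}$.

## 2 Main Results

Let $\mathcal P_n$ be the set of partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$. We identify $\lambda$ with the diagram $\{(i,j)\in\mathbb N^2: i\le\lambda_j\}$, in which the box $(i,j)$ lies in column $i$ and row $j$. Let $S=S(\lambda)$ be the set of distinct positive parts and put $d=d(\lambda)=|S|$.

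Denote by $\mathcal R(\lambda)$ the set of removable boxes, also called corners, and by $\mathcal A(\lambda)$ the set of addable boxes. There is one corner in each column $i\in S$. There is one addable box in column $1$ and one in each column $i+1$ with $i\in S$. Hence
$$|\mathcal R|=d,\qquad |\mathcal A|=d+1,\qquad d(d+1)\le 2n. \tag{2.1}$$

Write $\lambda\sim\lambda'$ if $\lambda'\ne\lambda$ arises from $\lambda$ by moving one box, and $y\lessdot x$ if $x-y\in\{(1,0),(0,1)\}$. The neighbors of $\lambda$ are the diagrams $\lambda-y+x$ with $y\in\mathcal R$ and $x\in\mathcal A$, the pairs with $y\lessdot x$ being excluded. Their number satisfies $|\deg\lambda-d^2|\le d$ and $\deg\lambda\le2n$.

Let $(X_k)_{k\ge0}$ be the simple random walk on this connected graph, with transition matrix $P$. It is reversible under $\pi_n(\lambda)\propto\deg\lambda$, and
$$\frac1{2n\,p(n)}\le\pi_n(\lambda)\le\frac{2n}{p(n)}. \tag{2.2}$$
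Let $1-\gamma_n$ be the largest modulus of an eigenvalue of $P$ other than $1$. Set
$$t^{(n)}_{\rm mix}(\varepsilon)=\min\Big\{k:\max_\lambda\|P^k(\lambda,\cdot)-\pi_n\|_{TV}\le\varepsilon\Big\},\qquad \mathcal D(g)=\sum_{\{\lambda,\lambda'\}:\lambda\sim\lambda'}(g(\lambda)-g(\lambda'))^2 .$$

**Theorem 2.1** (Spectral gap). *For all $n\ge4$ and $g:\mathcal P_n\to\mathbb R$,*
$$\min_{a\in\mathbb R}\sum_{\lambda\in\mathcal P_n}d(\lambda)(g(\lambda)-a)^2\le Cn\,\mathcal D(g). \tag{2.3}$$
*Moreover, $cn^{-3/2}\le\gamma_n\le Cn^{-3/2}$.*

**Theorem 2.2** (Cutoff). *For every $\varepsilon\in(0,1)$,*
$$\lim_{n\to\infty}\frac{t^{(n)}_{\rm mix}(\varepsilon)}{n^2}=\frac3{\pi^2}.$$
*The one-row diagram $(n)$ is asymptotically a worst initial state.*

**Remark 2.1.** The constant has a simple explanation. For a long first row, $d-1$ moves lengthen it and $d$ moves shorten it. It therefore loses one box per $\deg\lambda$ steps on average. If the remaining $m$ boxes are in equilibrium, then $\deg\lambda\approx6m/\pi^2$, and $\int_0^n6m\pi^{-2}\,dm=3n^2/\pi^2$. We do not determine the width of the cutoff window.

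## 3 Proof of Theorem 2.1

### 3.1 Preliminary Identities

Let $Lg(\lambda)=\sum_{\lambda'\sim\lambda}(g(\lambda')-g(\lambda))$. For $w:\mathbb N^2\to\mathbb R$, let $\Phi_w(\lambda)$, $A_w(\lambda)$ and $R_w(\lambda)$ be the sums of $w$ over $\lambda$, $\mathcal A(\lambda)$ and $\mathcal R(\lambda)$. The description of the neighbors gives
$$L\Phi_w=dA_w-(d+1)R_w-\sum_{y\lessdot x}(w(x)-w(y)), \tag{3.1}$$
where $y\in\mathcal R$ and $x\in\mathcal A$. The last sum is nonnegative if $w$ is nondecreasing in both coordinates.

For $F:\mathbb Z_+^2\to\mathbb R$ put $\partial F(i,j)=F(i,j)-F(i-1,j)-F(i,j-1)+F(i-1,j-1)$. Telescoping along the rows yields
$$\sum_{(i,j)\in\mathcal A}F(i-1,j-1)-\sum_{(i,j)\in\mathcal R}F(i,j)=F(0,0)-\sum_{z\in\lambda}\partial F(z). \tag{3.2}$$

For $z\in\mathcal R\cup\mathcal A$, let $\kappa_\lambda(z)\in\{0,1,2\}$ be the number of pairs $y\lessdot x$ in $\mathcal R\times\mathcal A$ which contain $z$. Then
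$$d(\lambda-y)=d(\lambda)+1-\kappa_\lambda(y),\qquad d(\lambda+x)=d(\lambda)+1-\kappa_\lambda(x). \tag{3.3}$$
In particular, $\kappa_\mu(x)+\kappa_{\mu+x}(x)=2$ for $x\in\mathcal A(\mu)$.

### 3.2 The Hopf-Cole Transformed Diagram

Put $d_0=\sqrt n/6$, $\omega^2=1+1/d_0$ and $Z(\lambda)=\sum_{(i,j)\in\lambda}\omega^{i+j}$. Let $h$ be the height function of the diagram rotated by 45 degrees. Summing along diagonals shows that $Z$ is a multiple of $\sum_{u\in\mathbb Z}(\omega^{h(u)}-\omega^{|u|})$. Thus $Z$ is the total mass of the Hopf-Cole transform for the asymmetry $d_0/(d_0+1)$. It controls the diagrams with few corners.

**Lemma 3.1.** *For every $g:\mathcal P_n\to\mathbb R$,*
$$\sum_\lambda d(\lambda)g(\lambda)^2\le n\,\mathcal D(g)+C\sum_{\lambda:\,d(\lambda)>d_0}d(\lambda)g(\lambda)^2 .$$

*Proof.* Take $w=F=\omega^{i+j}$. By (3.2), $A_w=\omega^2R_w+\omega^2-(\omega-1)^2Z$. We have $(\omega-1)^2\ge1/(9d_0^2)=4/n$, $Z\ge n$ and $\omega^2\le2$. So (3.1) gives
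$$LZ\le\Big(\frac d{d_0}-1\Big)R_w-\frac{2d}nZ .$$

Next, $R_w\le CZ/\sqrt n$. Indeed, $\omega^{\sqrt n}\le e^3$, so the corners with $i,j\le\sqrt n$ contribute at most $e^6\sqrt{2n}$. A corner with $i>\sqrt n$ contributes at most $e^3/\sqrt n$ times the weight of its row. The case $j>\sqrt n$ is symmetric. Therefore
$$-\frac{LZ}{Z}\ge\frac{2d}n-\frac{Cd}{n}1_{\{d>d_0\}}.$$
Finally, $\sum g^2(-LZ/Z)\le\mathcal D(g)$. This follows edge by edge from $a^2(1-t)+b^2(1-t^{-1})\le(a-b)^2$ for $t>0$. ∎

### 3.3 A Dynamics with Size-Dependent Asymmetry

Put $J=50\sqrt n$, $\varepsilon_0=1$ and
$$\varepsilon_j=\Big(\frac4{j+4}-\frac4{J+4}\Big)_+,\qquad j\ge1 .$$
This sequence is nonincreasing, and
$$2(\varepsilon_j-\varepsilon_{j+1})\le\tfrac34\varepsilon_j^2+\frac1{100n},\qquad j\ge0. \tag{3.4}$$
For $j=0$ or $j\ge J$ this is clear. Otherwise the left side is at most $\frac12(\frac4{j+4})^2$, and $(\frac4{j+4})^2\le\frac32\varepsilon_j^2+3(4/J)^2$.

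Let $q_k=(1-\varepsilon_{n-k})^2$ for $0\le k\le n$, and $W_k=q_0\cdots q_{k-1}$. Then $q_n=W_{n+1}=0$ and $W_k\le1$. For $1\le j\le J$ we have $W_{n-j}\ge\prod_{j<i<J}(1+4/i)^{-2}\ge(j/J)^8$, and $W_{n-j}=1$ for $J\le j\le n$. Hence
$$W_{n-j}\ge c\qquad\text{for }d_0/2\le j\le n. \tag{3.5}$$

On the diagrams $\mu$ with $|\mu|\le n$, consider the generator
$$\mathcal Lu(\mu)=q_{|\mu|}\sum_{x\in\mathcal A(\mu)}(u(\mu+x)-u(\mu))+\sum_{y\in\mathcal R(\mu)}(u(\mu-y)-u(\mu)).$$
This is the dynamics of [FS], with an asymmetry which grows as the size approaches $n$. It is irreducible and reversible for the weights $W_{|\mu|}$. We call $e=(\mu,x)$, with $x\in\mathcal A(\mu)$, an edge of level $k(e)=|\mu|+1\le n$. We write $\nabla u(e)=u(\mu+x)-u(\mu)$ and $\mathcal E(u)=\sum_eW_{k(e)}\nabla u(e)^2$.

**Proposition 3.2.** *For every $u$,*
$$\min_a\sum_{|\mu|\le n}W_{|\mu|}(u(\mu)-a)^2\le70n\,\mathcal E(u).$$

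*Proof.* We show that $\sum_\mu W_{|\mu|}(\mathcal Lu)^2\ge\mathcal E(u)/(70n)$. Applied to an eigenfunction, this gives the assertion. Put $\tau=1/(20n)$. Expanding $(\mathcal Lu)^2$ produces three kinds of terms.

(a) An edge $e$ of level $k$ contributes $W_k(1+q_{k-1})\nabla u(e)^2$.

(b) If $|\mu|=k-1$ and $x\ne x'$ belong to $\mathcal A(\mu)$, then $\mu$, $\mu+x$, $\mu+x'$, $\mu+x+x'$ form a square. Let $a,b$ be the gradients along its lower edges and $a',b'$ those along the parallel upper edges. Since $a'-a=b'-b$, the products arising at its four vertices add up to
$$2W_kq_{k-1}ab-2W_{k+1}(ab'+a'b)+2W_{k+1}a'b'=2W_k(q_{k-1}-q_k)ab+W_{k+1}\{(a'-a)^2+(b'-b)^2\}.$$
For $k=n$ the terms containing $W_{k+1}$ are absent.

Summed over the squares based at $\mu$, the first term on the right is at least $-W_k(q_{k-1}-q_k)\sum_x\nabla u(\mu,x)^2$, because $q_{k-1}\ge q_k$. For the second we use
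$$(a'-a)^2\ge\frac\tau{1+\tau}a^2-\tau a'^2,$$
and the same inequality for $b$.

(c) The remaining products come from a diagram $\mu$ of size $k$ and a pair $y\lessdot x$ in $\mathcal R(\mu)\times\mathcal A(\mu)$. With $a=\nabla u(\mu-y,y)$ and $b=\nabla u(\mu,x)$, such a product is
$$-2W_{k+1}ab\ge-\sqrt{q_k}\,\big\{(1-\tau/2)W_ka^2+(1-\tau/2)^{-1}W_{k+1}b^2\big\}.$$

Now fix $e=(\mu,x)$ of level $k$, and put $d=d(\mu)$ and $\kappa=\kappa_\mu(x)$. The edge $e$ is a lower edge of $d$ squares and an upper edge of $d-\kappa$ squares. By (3.3), it occurs in (c) at most $2-\kappa$ times as $a$ and $\kappa$ times as $b$. So the total coefficient of $W_k\nabla u(e)^2$ is at least
$$\Lambda=1+q_k+\frac{q_kd\tau}{1+\tau}-(d-\kappa)\tau-\sqrt{q_{k-1}}\Big\{(2-\kappa)(1-\tau/2)+\frac\kappa{1-\tau/2}\Big\}.$$

Write $\varepsilon=\varepsilon_{n-k}$ and $\varepsilon'=\varepsilon_{n-k+1}\le\varepsilon$. The expression in braces is at most $2+(\kappa-1)\tau+2\tau^2$, and $1-q_k\le2\varepsilon$. The terms $\kappa\tau$ cancel, and we obtain
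$$\Lambda\ge\varepsilon^2-2(\varepsilon-\varepsilon')+\tau-(2d+1)\tau\varepsilon-(d+2)\tau^2 .$$
We have $(2d+1)\tau\varepsilon\le\varepsilon^2/4+(2d+1)^2\tau^2$, and $(2d+1)^2+d+2\le10n$ by (2.1). Together with (3.4), this gives
$$\Lambda\ge\tau-10n\tau^2-\frac1{100n}\ge\frac1{70n}.\qquad∎$$

**Remark 3.1.** For constant $q$ and $\tau=0$ the coefficient $\Lambda$ equals $(1-\sqrt q)^2$. This is the damping rate of the Hopf-Cole transformed process in Section 4.1 of [FSSX]. The parameter $\tau$ supplies the damping at the sizes where the asymmetry vanishes.

### 3.4 One Row as a Reservoir

We write $\mu\cup\{j\}$ for $\mu$ with one more part $j$, a part $0$ being ignored.

*Proof of (2.3) and of the lower bound on $\gamma_n$.* Given $g$ on $\mathcal P_n$, define
$$u(\mu)=g\big(\mu\cup\{n-|\mu|\}\big),\qquad|\mu|\le n.$$
Let $(\mu,x)$ be an edge, with $j=n-|\mu|\ge1$ and with $x$ in column $i$. The diagrams $\mu\cup\{j\}$ and $(\mu+x)\cup\{j-1\}$ arise from $\mu\cup\{j-1\}$ by adding a box in column $j$ and in column $i$, respectively. So they are equal or neighbors.

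A pair of neighbors determines its intersection and the two columns. It therefore arises from at most two edges $(\mu,x)$, and $\mathcal E(u)\le2\mathcal D(g)$.

On the other hand, for every $a$,
$$\sum_{|\mu|<n}W_{|\mu|}(u(\mu)-a)^2=\sum_{\lambda\in\mathcal P_n}(g(\lambda)-a)^2\sum_{j\in S(\lambda)}W_{n-j}\ge c\sum_{\lambda:\,d(\lambda)>d_0}d(\lambda)(g(\lambda)-a)^2 .$$
Here we used (3.5): if $d>d_0$, at least half of the elements of $S$ exceed $d_0/2$. Proposition 3.2 and Lemma 3.1, applied to $g-a$, now give (2.3). Since $\deg\lambda\le C\sqrt n\,d(\lambda)$, the second largest eigenvalue of $P$ is at most $1-cn^{-3/2}$.

It remains to consider the negative eigenvalues. The edges of our graph are partitioned into the cliques $\{\mu+x:x\in\mathcal A(\mu)\}$ with $\mu\in\mathcal P_{n-1}$. On a clique with $l$ vertices, $\sum_{\rm pairs}(g+g')^2\ge(l-2)\sum g^2$. Hence
$$\sum_{\{\lambda,\lambda'\}:\lambda\sim\lambda'}(g(\lambda)+g(\lambda'))^2\ge\sum_\lambda g(\lambda)^2\sum_{y\in\mathcal R(\lambda)}(d(\lambda-y)-1)=\sum_\lambda g(\lambda)^2(\deg\lambda-d(\lambda)).$$
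If $d\ge3$, then $\deg\lambda-d\ge\frac12\deg\lambda$. If $d\le2$, then $\deg\lambda\le6$, and $\deg\lambda-d\ge1$ unless every $\lambda-y$ is a rectangle.

For $n\ge4$ the only exceptions are one row and one column. For these we use $g^2\le2(g+g')^2+2g'^2$, where $g'$ is the value at the unique neighbor. Thus every eigenvalue of $P$ is at least $-1+c$. ∎

## 4 Proof of Theorem 2.2

Let $Y_t$ be the continuous-time chain with generator $L$. Its invariant measure is uniform. We have $Y_t=X_{N(t)}$, where $N(t)$ is the number of jumps up to time $t$. Put $K=\lceil n^{3/5}\rceil$, and call
$$m(\lambda)=|\lambda\cap[1,K]^2|$$
the size of the bulk. For a probability vector $f$, let $\mathcal H(f)=-\sum f\log f$.

Section 4.1 derives Theorem 2.2 from the following local equilibrium statement, which is proved in Section 4.2.

**Proposition 4.1.** *Let $f=f_n$ be probability measures on $\mathcal P_n$ with $\mathcal D(\sqrt f)\le n^{-1/4}$.*

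1. *We have $E_f|\deg-6m/\pi^2|=o(n)$.*
2. *If in addition $E_f[m]=n-o(n)$, then $\mathcal H(f)=\log p(n)-o(\sqrt n)$.*

The sequence $f_n$ is arbitrary, so the error in (1) is uniform in $f$.

### 4.1 Dissolution of the Long Rows

Let $f_t$ be the law of $Y_t$. The inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ gives $\frac d{dt}\mathcal H(f_t)\ge4\mathcal D(\sqrt{f_t})$. Since $0\le\mathcal H\le C\sqrt n$,
$$\big|\{t\ge0:\mathcal D(\sqrt{f_t})>n^{-1/4}\}\big|\le Cn^{3/4}. \tag{4.1}$$
The martingale $N(t)-\int_0^t\deg Y_s\,ds$ has variance at most $2nt$. By Doob's inequality, (4.1) and Proposition 4.1(1),
$$E\sup_{t\le2n}\Big|N(t)-\frac6{\pi^2}\int_0^tm(Y_s)\,ds\Big|=o(n^2), \tag{4.2}$$
uniformly in $Y_0$.

We shall use truncated exponential weights which depend only on the column:
$$w(i)=\min\{1,e^{\theta(i-r)}\}.$$
They satisfy $A_w\le w(1)+e^\theta R_w$. So (3.1) gives
$$L\Phi_w\le d\,w(1)-\{1-d(e^\theta-1)\}R_w, \tag{4.3}$$
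and we also have
$$\sum_{\lambda'\sim\lambda}(\Phi_w(\lambda')-\Phi_w(\lambda))^2\le(d+1)(A_w+R_w). \tag{4.4}$$

**Lemma 4.2.** *Fix $\eta>0$. With probability tending to one, uniformly in $Y_0$,*
$$m(Y_t)-m(Y_s)\ge t-s-\eta n \tag{4.5}$$
*for all $0\le s\le t\le2n$ such that $m(Y)<n$ on $[s,t)$. On this event,*
$$m(Y_t)\ge\min\{n,\,m(Y_0)+t\}-\eta n-1,\qquad t\le2n. \tag{4.6}$$

*Proof.* Take $r=K$ and $\theta=n^{-11/20}$, and let $\Phi(\lambda)=\sum_{(i,j)\in\lambda}(w(i)+w(j))$.

For $i\le K/2$ we have $w(i)\le\exp(-n^{1/20}/2)$. Every box has $\min(i,j)\le\sqrt n\le K/2$. At most $2n/K$ rows are longer than $K/2$, and likewise for columns. Also $\sum_{i\le K}w(i)\le1+1/\theta$. These facts give
$$|\Phi-(n-m)|\le Cn^{19/20}.$$

If $m<n$, some corner has $w(i)=1$ or $w(j)=1$. Then (4.3) and its transpose give $L\Phi\le-1+o(1)$.

By (4.4), the martingale $\Phi(Y_t)-\int_0^tL\Phi(Y_s)\,ds$ has variance at most $Ct\sqrt n\,(n/K)\le Cn^{19/10}$ for $t\le2n$. Doob's inequality proves (4.5).

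For (4.6) we may assume $m(Y_t)<n$. Apply (4.5) with $s$ the last time before $t$ at which $Y$ leaves $\{m=n\}$, or with $s=0$ if there is no such time. ∎

**Lemma 4.3.** *For every $\eta>0$,*
$$\max_{\lambda:\,m(\lambda)=n}\|P^{\lfloor\eta n^2\rfloor}(\lambda,\cdot)-\pi_n\|_{TV}\to0 .$$

*Proof.* Take any sequence of such initial states. By (4.1) there is $t\le n^{4/5}$ with $\mathcal D(\sqrt{f_t})\le n^{-1/4}$. By (4.6), $E[m(Y_t)]=n-o(n)$. Proposition 4.1(2) then gives
$$E_{f_t}\big[(\log(p(n)f_t))_+\big]\le\log p(n)-\mathcal H(f_t)+1=o(\sqrt n).$$
Hence, for some $\eta_n\to0$, the set $\mathcal G=\{f_t\le e^{\eta_n\sqrt n}/p(n)\}$ satisfies $f_t(\mathcal G)\to1$. Also $P(N(t)>n^{19/10})\to0$, because $E[N(t)]\le2nt$.

For $l\le n^{19/10}$ put $\nu_l(\cdot)=P(N(t)=l,\ X_l\in\cdot\cap\mathcal G)$. By (2.2), $\nu_l\le2ne^{\eta_n\sqrt n}\pi_n$. The event $\{N(t)=l\}$ depends only on $X_0,\dots,X_l$ and the holding times. So for $k=\lfloor\eta n^2\rfloor$ the law of $X_k$ equals $\sum_l\nu_lP^{k-l}$, up to a remainder of mass $o(1)$.

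Contraction in $L^2(\pi_n)$ and the bound $\gamma_n\ge cn^{-3/2}$ give
$$\|\nu_lP^{k-l}-\nu_l(\mathcal P_n)\pi_n\|_1\le2ne^{\eta_n\sqrt n}(1-\gamma_n)^{k-l}\le2ne^{(\eta_n-c\eta)\sqrt n}.$$
The sum of these bounds over $l$ tends to zero. ∎

*Proof of Theorem 2.2.* For the upper bound, let $T$ be the first time at which $m(Y_t)=n$, and fix $\eta\in(0,1)$. On the event of Lemma 4.2 we have $T\le(1+\eta)n$ and
$$m(Y_s)\le n-(T-s)+\eta n,\qquad s\le T.$$
Consequently,
$$\int_0^Tm(Y_s)\,ds\le nT-T^2/2+2\eta n^2\le n^2/2+2\eta n^2.$$
By (4.2), the walk $X$ reaches $\{m=n\}$ within $(3/\pi^2+C\eta)n^2$ steps with probability tending to one, uniformly in $X_0$. The strong Markov property and Lemma 4.3 give $\limsup t_{\rm mix}^{(n)}(\varepsilon)/n^2\le3/\pi^2$.

For the lower bound, start from $(n)$ and put $t=(1-\eta)n$. In every diagram, at least $d-1$ moves increase $\lambda_1$ and at most $d$ moves decrease it. Thus $L\lambda_1\ge-1$, and $\lambda_1$ jumps by $\pm1$ at a rate at most $C\sqrt n$. By Doob's inequality, $\lambda_1(Y_s)\ge\eta n/2$ for all $s\le t$ with probability tending to one.

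On the other hand, (4.2) and (4.6) show that $N(t)\ge3t^2/\pi^2-o(n^2)$ in probability. So for $k=\lfloor3(1-2\eta)n^2/\pi^2\rfloor$ we have $P(\lambda_1(X_k)\ge\eta n/2)\to1$. By (2.2),
$$\pi_n(\lambda_1\ge\eta n/2)\le2n^2\,\frac{p(n-\lceil\eta n/2\rceil)}{p(n)}\to0 .$$
Letting $\eta\downarrow0$ concludes the proof. ∎

*End of the proof of Theorem 2.1.* Contraction in $L^2(\pi_n)$ and (2.2) give $t_{\rm mix}^{(n)}(1/4)\le C\sqrt n/\gamma_n$. Theorem 2.2 therefore implies $\gamma_n\le Cn^{-3/2}$. ∎

### 4.2 Proof of Proposition 4.1

We write $E=E_f$ and $\mathcal D=\mathcal D(\sqrt f)\le n^{-1/4}$. If $v(\lambda,\lambda')=-v(\lambda',\lambda)$, summation by parts and Schwarz's inequality give
$$\Big|E\sum_{\lambda'\sim\lambda}v(\lambda,\lambda')\Big|\le\Big(2\mathcal D\;E\sum_{\lambda'\sim\lambda}v(\lambda,\lambda')^2\Big)^{1/2}. \tag{4.7}$$

#### 4.2.1 A Priori Estimates

**Lemma 4.4.** *For every $r\ge1$,*
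$$E\,|S\cap[r,\infty)|\le C\sqrt n\,\big(e^{-r/(4\sqrt n)}+\mathcal D\big).$$

*Proof.* Take $\theta=1/(4\sqrt n)$, so that $d(e^\theta-1)\le1/2$. Apply (4.7) to $v=\Phi_w(\lambda')-\Phi_w(\lambda)$. By (4.3) and (4.4),
$$\tfrac12E[R_w]\le\sqrt{2n}\,w(1)+C\big\{\mathcal D\sqrt n\,(w(1)+E[R_w])\big\}^{1/2}.$$
Hence $E[R_w]\le C\sqrt n\,(w(1)+\mathcal D)$. It remains to note that $|S\cap[r,\infty)|\le R_w$. ∎

For $B\ge1$ put $r=\lceil B\sqrt n\rceil$ and $m_B=|\lambda\cap[1,r]^2|$. The next lemma shows that the bulk lives on the scale $\sqrt n$, and that a large bulk has many corners.

**Lemma 4.5.** *For fixed $B\ge1$ and $\eta>0$,*
$$E[m-m_B]\le Ce^{-B/4}n+o(n),\qquad E[m_B;\,d\le\eta\sqrt n]\le CB\eta n+o(n).$$

*Proof.* Let $w=F(i,j)=\alpha(i)\beta(j)$, where $\alpha,\beta$ are nondecreasing, $0\le\alpha(i)\le i$ and $0\le\beta(j)\le j$. Then $w\le n+1$ on $\mathcal R\cup\mathcal A$. Set
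$$V=\sum_{z\in\lambda}\partial F(z)\ge0,\qquad U=\sum_{(i,j)\in\mathcal A}\{F(i,j)-F(i-1,j-1)\}\ge0.$$
By (3.2), $A_w-R_w=U-V$. Also $\sum_{y\lessdot x}(w(x)-w(y))\le2U$. We claim that, for every $M\ge1$,
$$E\Big[\frac{MV}{M+d}\Big]\le CE\Big[\frac{MU}{M+d}\Big]+Cn\sqrt{\mathcal D}. \tag{4.8}$$

Let $\phi(s)=M/\{(s+h)(s+h+M)\}$, where $h\ge4$ is an absolute constant chosen below. For $\lambda'=\lambda-y+x$ define the antisymmetric function
$$v(\lambda,\lambda')=(w(x)-w(y))\,\phi\big(d(\lambda\cap\lambda')+d(\lambda\cup\lambda')\big).$$
By (3.3), the argument of $\phi$ is $2d+2-\kappa(x)-\kappa(y)$, where $\kappa=\kappa_\lambda$.

Put $\phi_0=\phi(2d+2)$ and $\phi_1=-\phi'(2d+2)\in[0,\phi_0]$. Since $|\phi''(s)|\le6\phi(s)/(s+h)^2$, the last factor of $v$ equals
$$\phi_0+(\kappa(x)+\kappa(y))\phi_1+O\big(\phi_0/(d+h)^2\big),$$
with an absolute implied constant.

Including the forbidden pairs $y\lessdot x$ can only increase $\sum_{\lambda'}v$. Let $\ell\le2d$ be their number. Summing over all of $\mathcal R\times\mathcal A$, we obtain
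$$\begin{aligned}\sum_{\lambda'}v\le{}&\phi_0\{d(A_w-R_w)-R_w\}+\frac{C\phi_0}h(A_w+R_w)\\&+\phi_1\Big\{d\sum_{y\lessdot x}(w(x)-w(y))+\ell(A_w-R_w)-\sum_y\kappa(y)w(y)\Big\}.\end{aligned}$$
The last brace is at most $4dU$, and $A_w+R_w\le2R_w+U$. For $h$ large, the term $-\phi_0R_w$ absorbs $2C\phi_0R_w/h$. Hence
$$\sum_{\lambda'}v\le d\phi_0(CU-V).$$
The quantity $d\phi_0$ is comparable to $M/(M+d)$, and $\sum_{\lambda'}v^2\le Cn^2$. So (4.7) gives (4.8).

For the first assertion take $M=n$, $\alpha(i)=(\min(i,K)-r)_+$ and $\beta(j)=j$. Then $V$ counts the boxes with $r<i\le K$. An addable box in a column $i>r$ has $j\le n/r$, so
$$U\le\sum_{l=r+1}^K|S\cap[l,\infty)|+\frac nr|S\cap[r,\infty)| .$$
Lemma 4.4 gives $E[U]\le Ce^{-B/4}n+CKn^{1/4}$, and $Kn^{1/4}=o(n)$. Adding the transposed estimate proves the first assertion.

For the second take $M=\eta\sqrt n$ and $\alpha=\beta=\min(\cdot,r)$. Then $V=m_B$ and $U\le4rd$, and (4.8) applies. ∎

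#### 4.2.2 Identification of the Shape

The measure $f$ is almost invariant under the merging of two parts.

**Lemma 4.6.** *For every integer $r\ge1$,*
$$\sum_{i,i'=1}^r\ \sum_{\nu\in\mathcal P_{n-i-i'}}\big|f(\nu\cup\{i,i'\})-f(\nu\cup\{i+i'\})\big|\le Cr^2\sqrt{\mathcal D}.$$

*Proof.* Join the two diagrams by the path $\nu\cup\{i+l,i'-l\}$, $0\le l\le i'$. Consecutive terms are equal or neighbors. An oriented edge of such a path determines $i+l$, $i'-l$ and $\nu$. Hence each oriented edge is used by at most $r$ paths.

The paths have length at most $r$. So the sum of the squared differences of $\sqrt f$ between their endpoints is at most $2r^2\mathcal D$. The corresponding sum of $(\sqrt f+\sqrt{f'})^2$ is at most $4r^2$. Schwarz's inequality completes the proof. ∎

*Proof of Proposition 4.1(1).* Let $\sigma_n$ be the measure which puts mass $n^{-1/2}$ at each point $i/\sqrt n$ with $i\in S$. Let $\sigma_n'$ be the same measure for the transposed diagram. Both have total mass $d/\sqrt n\le\sqrt2$, and both give mass at most $1/B$ to $[B,\infty)$.

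It suffices to argue along a subsequence. By Skorohod's theorem we may assume that $(\sigma_n,\sigma'_n)\to(\sigma,\sigma')$ weakly, almost surely. The limits have densities bounded by one and a common total mass $\delta=\lim d/\sqrt n$. Let $\rho$ be the density of $\sigma$.

For $\varphi\in C_c^1((0,\infty)^2)$ put
$$\Xi(\lambda)=\frac1n\sum_{i,i'\ge1}\varphi\Big(\frac i{\sqrt n},\frac{i'}{\sqrt n}\Big)\big(1_{\{i,i'\in S\}}-1_{\{i+i'\in S\}}\big).$$
This function is bounded. It changes by $O(n^{-1/2})$ when two parts are merged.

In $E[\Xi\cdot\Xi]$, expand the first factor. The terms with $i=i'$ contribute $O(n^{-1/2})$. In the others, the two indicators select the diagrams $\nu\cup\{i,i'\}$ and $\nu\cup\{i+i'\}$. Lemma 4.6 therefore gives
$$E[\Xi^2]=O(\sqrt{\mathcal D}+n^{-1/2})\to0 .$$

Passing to the limit for a countable dense family of $\varphi$, we find that almost surely
$$\rho(u)\rho(u')=\rho(u+u')\qquad\text{for a.e. }(u,u').$$
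Integration in $u'$ gives $\delta\rho(u)=\int_u^\infty\rho$. Thus $\rho(u)=e^{-u/\delta}$ on the event $\{\delta>0\}$. By symmetry, $\sigma'=\sigma$.

For $u>0$, let $\sqrt n\,\psi_n(u)$ be the height of column $\lfloor u\sqrt n\rfloor+1$. The corners in columns beyond $u\sqrt n$ are exactly those in rows up to this height. Hence $\sigma_n((u,\infty))=\sigma_n'([0,\psi_n(u)])$. On $\{\delta>0\}$ it follows that
$$\psi_n(u)\to\psi_\delta(u):=-\delta\log(1-e^{-u/\delta}),$$
which is a Vershik curve. Consequently, on this event,
$$m_B/n\to I_B(\delta):=\int_0^B\min(B,\psi_\delta(u))\,du .$$
We set $I_B(0)=0$. Note that $I_B(\delta)\uparrow\pi^2\delta^2/6$ as $B\to\infty$.

Splitting according to whether $d\le\eta\sqrt n$ and using Lemma 4.5, we get
$$\limsup_{n\to\infty}\frac1nE\Big|m-\frac{\pi^2}6d^2\Big|\le Ce^{-B/4}+CB\eta+2\eta^2+E\Big[\frac{\pi^2}6\delta^2-I_B(\delta)\Big].$$
Let $\eta\downarrow0$ and then $B\to\infty$. Since $|\deg-d^2|\le\sqrt{2n}$, assertion (1) follows. ∎

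#### 4.2.3 The Entropy Estimate

*Proof of Proposition 4.1(2).* By part (1), $d/\sqrt n$ now converges in probability to the constant $\delta=\sqrt6/\pi$. The preceding proof shows that $\sigma_n\to e^{-u/\delta}du$ in probability.

Fix $B>1$, and put $r=\lceil B\sqrt n\rceil$ and $q=e^{-1/(\delta\sqrt n)}$. Let $\xi=(\xi_1,\dots,\xi_r)$ be the multiplicities of the parts $1,\dots,r$, and let $\bar f$ be their joint law. The larger parts will serve as a reservoir. Put $N_i=|S\cap(r+i,2r+i]|$. Then
$$\max_{0\le i\le r}E\big|N_i/\sqrt n-\vartheta q^i\big|\to0,\qquad\vartheta=\int_B^{2B}e^{-u/\delta}du>0. \tag{4.9}$$

Apply Lemma 4.6 with $2r$ in place of $r$, keeping only the terms with $i\le r<i'\le2r$. Sum inside the absolute value over $i'$ and over all $\nu$ whose first $r$ multiplicities equal a given vector $z$. With $e_i$ the $i$-th unit vector, this gives
$$\sum_{i\le r}\sum_z\big|E[N_0;\,\xi=z+e_i]-E[N_i;\,\xi=z]\big|=o(n).$$
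By (4.9),
$$\sum_{i\le r}\sum_z|\bar f(z+e_i)-q^i\bar f(z)|=o(\sqrt n). \tag{4.10}$$

Suppose that a probability vector $b$ on $\mathbb Z_+$ satisfies $\sum_l|b(l+1)-xb(l)|\le\eta$, where $0<x<1$. Solving the recursion shows that $b$ is within $2\eta/(1-x)$ in $\ell^1$ of the geometric law $(1-x)x^l$. The entropy of that law is
$$H(x)=-\log(1-x)-\frac{x\log x}{1-x}.$$
By Fatou's lemma, $\mathcal H(b)\ge H(x)-o(1)$ as $\eta\to0$, uniformly for $x$ in compact subsets of $(0,1)$.

We apply this with $x=q^i$ to the conditional law of $\xi_i$ given the other coordinates of $\xi$, for $\sqrt n/B\le i\le r$. By (4.10), the corresponding $\eta$ tends to zero on average over $i$ and over the conditioning. By the chain rule, $\mathcal H(f)\ge\mathcal H(\bar f)$ is at least the sum of these conditional entropies. Hence
$$\liminf_{n\to\infty}\frac{\mathcal H(f)}{\sqrt n}\ge\int_{1/B}^BH(e^{-u/\delta})\,du .$$
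As $B\to\infty$, the right side tends to $\pi^2\delta/3=\pi\sqrt{2/3}$. Since $\mathcal H(f)\le\log p(n)\sim\pi\sqrt{2n/3}$, assertion (2) follows. ∎

## 5 The Invariant Measure

Let $\mathfrak u_n$ be the uniform measure on $\mathcal P_n$.

**Proposition 5.1.** *We have $\|\pi_n-\mathfrak u_n\|_{TV}\to0$. Thus, for every $\eta\in(0,1)$,*
$$\max_\lambda\|P^k(\lambda,\cdot)-\mathfrak u_n\|_{TV}\to\begin{cases}1,&k=\lfloor(1-\eta)3n^2/\pi^2\rfloor,\\0,&k=\lfloor(1+\eta)3n^2/\pi^2\rfloor.\end{cases}$$

*Proof.* For $f=\mathfrak u_n$ we have $\mathcal D(\sqrt f)=0$. Lemma 4.4 and its transpose give $\mathfrak u_n(m<n)\to0$. By Proposition 4.1(1), $\deg/n\to6/\pi^2$ in $L^1(\mathfrak u_n)$. So the density of $\pi_n$ with respect to $\mathfrak u_n$ tends to one in $L^1(\mathfrak u_n)$. The second assertion follows from Theorem 2.2. ∎

**Remark 5.1.** Inequality (2.3) also applies to the down-up walk, which removes a uniform corner and then adds a uniform addable box. That walk is reversible for the weights $d(\lambda)$ and has nonnegative spectrum. Its unnormalized Dirichlet form is at least $\mathcal D(g)/(\sqrt{2n}+1)$. Its relaxation time is therefore $O(n^{3/2})$, and its mixing time is $O(n^2)$.

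## References

[BCDP] A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, *J. Funct. Anal.* 232 (2006).

[BCFR] P. Bhakta, B. Cousins, M. Fahrbach and D. Randall, Approximately sampling elements with fixed rank in graded posets, *Proc. SODA* (2017), arXiv:1611.03385.

[Fu] J. Fulman, Commutation relations and Markov chains, *Probab. Theory Related Fields* 144 (2009).

[FS] T. Funaki and M. Sasada, Hydrodynamic limit for an evolutional model of two-dimensional Young diagrams, *Comm. Math. Phys.* 299 (2010).

[FSSX] T. Funaki, M. Sasada, M. Sauer and B. Xie, Fluctuations in an evolutional model of two-dimensional Young diagrams, *Stochastic Process. Appl.* 123 (2013).

[G] J. Gärtner, Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes, *Stochastic Process. Appl.* 27 (1988).

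[GPV] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, *Comm. Math. Phys.* 118 (1988).

[GRS] S. Greenberg, D. Randall and A. P. Streib, Sampling biased monotonic surfaces using exponential metrics, *Combin. Probab. Comput.* 29 (2020), arXiv:1704.07322.

[LL1] C. Labbé and H. Lacoin, Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling, *Ann. Probab.* 47 (2019), arXiv:1610.07383.

[LL2] C. Labbé and H. Lacoin, Mixing time and cutoff for the weakly asymmetric simple exclusion process, *Ann. Appl. Probab.* 30 (2020), arXiv:1805.12213.

[LP] D. A. Levin and Y. Peres, Mixing of the exclusion process with small bias, *J. Stat. Phys.* 165 (2016).

[V] A. M. Vershik, Statistical mechanics of combinatorial partitions, and their limit shapes, *Funct. Anal. Appl.* 30 (1996).
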